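\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ei}{\mathcal{E}^{-1}}
\newcommand{\At}{\cA_t(G)}
\newcommand{\Sp}{\mathrm{Sp}_G}
\newcommand{\sm}{\wedge}
\newcommand{\lra}{\longrightarrow}
\newcommand{\EE}[1]{E\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
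\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pic}{pic}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Rational torus-equivariant spectra from the abelian torsion model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a torus of rank $r\geq 1$. We prove that (a) the derived
category of Greenlees's abelian torsion model $\At$ is equivalent to the
category of rational $G$-spectra and (b) the injective dimension of $\At$
is exactly $r+1$. Both statements were known for the circle.
\end{abstract}
\maketitle
\tableofcontents

\section{Background}

Among the most accessible invariants of a rational $G$-spectrum $Y$ are
the Borel homology groups $H_*^{G/K}(\Phi^KY)$ of its geometric fixed
points. When $G$ is a torus, Greenlees \cite{tnq5} organized these torsion
modules, with the attaching maps between them, into an object of an abelian
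category $\At$. The question answered here is whether differential objects
in this category recover the whole homotopy theory. They do: for a torus of
any rank $r\geq 1$ we construct an equivalence of stable
$\infty$-categories
$$D(\At)\simeq \mbox{rational $G$-spectra}$$
(Theorem \ref{thm:main}). We also show that $\At$ has injective dimension
$r+1$ (Theorem \ref{thm:dim}).

\subsection{Earlier work}
For the circle, the memoir \cite{s1q} introduces two abelian categories:
the standard model, of injective dimension 1, and the torsion model, of
injective dimension 2. The comparison of the second with spectra was
lifted to a Quillen equivalence by Balchin, Greenlees, Pol and Williamson
\cite{BGPW1}.

In higher rank the standard model was defined in \cite{tnq1}, shown to have
injective dimension $r$ in \cite{tnq2}, and compared with spectra by
Greenlees and Shipley \cite{GS}. The torsion model was defined in
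\cite{tnq5}, where it is shown to have injective dimension at most $2r$
and to support an Adams spectral sequence. That paper looks ahead to a
model categorical enhancement. Balchin, Greenlees, Pol and Williamson
\cite{BGPW2} subsequently built a homotopical torsion model for a wide
class of tensor triangulated categories, including rational $G$-spectra.
They discuss the prospect of making it algebraic using $\At$, and this is
the problem we solve.

There is a parallel in commutative algebra. Objects of $\At$ resemble
Cousin complexes, which form the heart of a perverse $t$-structure
\cite{YZ}, and derived equivalences for such hearts over Noetherian rings
are studied by Hrbek, Nakamura and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{HNS}.
In that setting the ambient category is algebraic from the start.

\subsection{Consequences}
It follows that every object of $\At$ is realized by a spectrum, and that
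the torsion Adams spectral sequence is confined to rows $0,\ldots,r+1$. We
also find that the isotropy spectral sequence of every virtual
representation sphere collapses at $E^2$. This describes the rational
$RO(G)$-graded stable stems of a torus as the cohomology of an algebraic
complex; for finite groups see Greenlees and Quigley \cite{GQ}. We treat
only tori, and we make no claim about monoidal structures.

\subsection{The method}
An Adams spectral sequence does not provide a functor between algebra and
topology, and finding one is the main task. The difficulty is that a
subgroup is attached to infinitely many smaller ones, by a map into their
\emph{sum}. We therefore want a construction that uses only colimits.

We grade everything by representations. The finiteness condition on the
attaching maps then becomes a condition on individual elements, and an
object $X$ gives a diagram $L\mapsto X_{\leq L}$ of dg modules over rings
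$B_L$ of Euler and Thom classes. These rings have a presentation simple
enough to be mapped coherently to the ring spectra $A_L=D(E(G/L)_+)$. The
realization of $X$ is
$$F(X)=\colim_{K\supseteq L}\; A_K\otimes_{B_K}X_{\leq L}.$$
The indexing poset is the opposite of the poset of pairs used for the
standard model in \cite{tnq2,tnq3}. The proof does not pass through the
standard model.

\subsection{Outline}
Section \ref{sec:alg} sets up the algebra and Section \ref{sec:top} the
homology theory. The functor $F$ is built in Section \ref{sec:real}. In
Section \ref{sec:inj} we show that it takes injectives to spectra with the
expected universal property, and in Section \ref{sec:dim} we calculate the
injective dimension. These results are combined in Section \ref{sec:app}.

\section{Layers and Euler classes}
\label{sec:alg}

\subsection{The rings}
Subgroups are closed, coefficients are rational and gradings are
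homological. For a subgroup $K$ we write $K^\perp$ for the lattice of
characters of $G$ trivial on $K$; its rank is $\codim K$. The ring
$$R_K=H^*(B(G/K))=\mathrm{Sym}(K^\perp\otimes\Q)$$
is generated by classes $c_\alpha$ of degree $-2$, with
$c_{\alpha\beta}=c_\alpha+c_\beta$. An $R_K$-module is \emph{torsion} if
each $c_\alpha$ acts locally nilpotently.

Let $\Gamma$ be the free abelian group on the non-trivial characters. We
regard its elements as virtual complex representations. From now on
$\alpha$ and $\beta$ denote non-trivial characters.

\begin{defn}
(i) The $(\Gamma\times\Z)$-graded ring $B_K$ is
$$B_K=R_K[\,u_\alpha^{\pm1}\mid \alpha\in K^\perp\,]
[\,a_\beta\mid\beta\notin K^\perp\,],\qquad
|u_\alpha|=(\alpha,2),\quad |a_\beta|=(\beta,0).$$
For $\alpha\in K^\perp$ we put $a_\alpha=c_\alpha u_\alpha$. If
$L\subseteq K$ there is a ring map $B_K\to B_L$ preserving the names of
elements.

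(ii) We write $\Ei_K$ for inversion of all $a_\beta$ with
$\beta\notin K^\perp$. If $L\subseteq K$, then $\Ei_KR_L$ is obtained from
$R_L$ by inverting $c_\beta$ for $\beta\in L^\perp\setminus K^\perp$.

(iii) A \emph{$K$-layer} is a graded $\Ei_KB_K$-module which is torsion
over $R_K$.
\end{defn}

The ring $\Ei_KB_K$ has a unit in every $\Gamma$-degree, and its part of
$\Gamma$-degree 0 is $R_K$. Passing from $N$ to its part $V$ of
$\Gamma$-degree 0 is therefore an equivalence between $K$-layers and
torsion $R_K$-modules.

\begin{lemma}
\label{lem:maps}
Let $L\subseteq K$, and let $N_K,N_L$ be layers corresponding to $V_K,V_L$.
Then $B_K$-linear maps $N_K\to N_L$ correspond to $R_L$-linear maps
$$\Ei_KR_L\otimes_{R_K}V_K\lra V_L .$$
All such maps are zero unless $K/L$ is connected.
\end{lemma}

\begin{proof}
Extend scalars along $B_K\to\Ei_LB_L$. This takes $N_K$ to
$\Ei_KB_L\otimes_{R_K}V_K$, whose part of $\Gamma$-degree 0 is the source
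displayed. If $K/L$ is disconnected, some
$\beta\in L^\perp\setminus K^\perp$ has a power in $K^\perp$. Then
$c_\beta$ is both invertible and locally nilpotent on the source.
\end{proof}

\subsection{The torsion model}

\begin{defn}
\label{defn:At}
An object $X$ of $\At$ consists of a $K$-layer $N_K=N_K(X)$ for each
subgroup $K$, and $B_K$-linear maps
$$h:N_K\lra\bigoplus_{L\subset K,\ \dim K/L=1}N_L$$
of degree $(0,-1)$, such that $h^2=0$ on $\bigoplus_KN_K$. A morphism is a
family of maps of layers commuting with $h$. We write $V_K(X)$ for the
torsion module corresponding to $N_K(X)$, and $h_K^L$ for the components
of $h$.
\end{defn}

\begin{remark}
In \cite{tnq5} the data are collected over connected subgroups. For
connected $K$ put $\cO_{\cF/K}=\prod R_{\tilde K}$ and
$V(G/K)=\bigoplus V_{\tilde K}$, where $\tilde K$ runs through the
subgroups with identity component $K$. An object is then a complex
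$$\Ei_G\cO_\cF\otimes V(G/G)\lra
\bigoplus_{\codim K=1}\Ei_K\cO_\cF\otimes_{\cO_{\cF/K}}V(G/K)
\lra\cdots\lra V(G/1)$$
whose components are extended from $\cO_{\cF/L}$-linear maps
$\Ei_{K}\cO_{\cF/L}\otimes_{\cO_{\cF/K}}V(G/K)\to V(G/L)$.

One passes between the two descriptions by idempotents, as is done for the
standard model in \cite{tnq3}. The $\tilde L$-component of the last map is
a map as in Lemma \ref{lem:maps}, with $\tilde K=\tilde LK$. The $K$th term
is generated by the elements $e(W)^{-1}\otimes v$, where $e(W)$ is the
Euler class of a representation with $W^K=0$. Up to a unit, the
$\tilde L$-component of the image of this element is
$h_{\tilde K}^{\tilde L}(a_W^{-1}v)$, where $a_W$ is the monomial in the
$a_\beta$ of degree $W$. Since the extensions of scalars are faithful on
torsion modules, the conditions of landing in the sum and of squaring to
zero agree in the two descriptions. The degree of $h$ is a convention,
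which can be changed by suspending $V_K$ according to $\codim K$.
\end{remark}

Besides the suspension $\Sigma$, which changes the sign of $h$, there are
autoequivalences $\Sigma^W$ for $W\in\Gamma$, with
$(\Sigma^WN)_{W'}=N_{W+W'}$. Multiplication by $a_\alpha$ is a natural
transformation $X\to\Sigma^\alpha X$.

Kernels and colimits are calculated layer by layer, and each element lies
in a subobject of countable dimension. Thus $\At$ is a Grothendieck
category, and $X\mapsto (V_K(X))_K$ has a right adjoint. Explicitly, for a
family $U=(U_K)$ of graded vector spaces there is a \emph{cofree} object
$I(U)$ with
$$\Hom(X,I(U))=\prod_K\Hom_\Q(V_K(X),U_K).$$
Cofree objects are injective, and every object embeds in one.

\subsection{Differential objects}
A \emph{dg object} is an object $X$ whose layers carry linear differentials
$\partial$ of degree $(0,-1)$ anticommuting with $h$. Its homology $H(X)$
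with respect to $\partial$ lies in $\At$. Inverting the maps which are
isomorphisms on $H$ gives the stable $\infty$-category $D(\At)$. We regard
objects of $\At$ as dg objects with $\partial=0$.

If $I$ is injective, the complex $\Hom_*(X,I)$ has homology
$\Hom_*(H(X),I)$. In particular it is acyclic when $X$ is, and so
\begin{equation}
\label{eq:alginj}
[X,I]=\Hom(H(X),I).
\end{equation}

For a dg object $X$ we put
$$X_{\leq L}=\Big(\bigoplus_{J\subseteq L}N_J,\ \partial+h\Big),
\qquad \Tot X=X_{\leq G}.$$
This is a dg $B_L$-module, and the inclusion $X_{\leq L}\to X_{\leq L'}$
for $L\subseteq L'$ is $B_{L'}$-linear. We write $X_s$ for the subobject
formed by the layers of codimension at least $s$. This filtration is
finite, so a homology isomorphism of dg objects induces a
quasi-isomorphism on each $X_{\leq L}$.

\section{The homology theory}
\label{sec:top}

We next construct the homology theory of \cite{tnq5} in the form suited to
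Definition \ref{defn:At}.

\subsection{Conventions}
Let $\Sp$ be the $\infty$-category of rational genuine $G$-spectra, with
unit $\bS$ and duality $D$. We write $\pi_\star Y$ for the family of groups
$\pi^G_*(S^W\sm Y)$, $W\in\Gamma$. The inclusion $S^0\to S^\alpha$ gives
$a_\alpha\in\pi_\star\bS$. The \emph{support} of $Y$ is the set of $K$ for
which the geometric fixed point spectrum $\Phi^KY$ is non-equivariantly
non-zero. We use the following standard facts \cite{LMS}.
\begin{itemize}
\item Geometric fixed points are monoidal, preserve colimits and jointly
detect equivalences. Non-equivariantly, $\Phi^Ka_\alpha$ is null if
$\alpha\in K^\perp$ and an equivalence otherwise.
\item If $\alpha_1,\ldots,\alpha_k$ is a basis of $K^\perp$, then $G/K$ is
the product of the unit spheres $S(\alpha_i)$, and $S(\alpha)_+$ is the
fibre of $a_\alpha$. Hence the $S^W$ are compact generators of $\Sp$. The
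space $E_K=E(G/K)=\prod_iS(\infty\alpha_i)$ is universal for the family of
subgroups of $K$.
\item We have $\pi_*^G(\Ei_KY)=\pi_*^{G/K}(\Phi^KY)$. The spectrum
$\EE K=\Ei_K(E_K)_+$ has support $\{K\}$, and by the Adams isomorphism
\begin{equation}
\label{eq:borel}
\pi^G_*(\EE K\sm Y)=\Sigma^{\codim K}H_*^{G/K}(\Phi^KY).
\end{equation}
\end{itemize}
We write $\cS_K$ for the category of spectra with support contained in
$\{K\}$.

\subsection{Thom classes}
The spectra $A_K=D((E_K)_+)$ form a diagram of commutative rings, with maps
$A_K\to A_L$ for $L\subseteq K$. For any $G$-space $E$, inflation followed
by pullback along $E\to E/G$ gives a natural map of commutative rings
$C^*(E/G)\to D(E_+)^G$. Since $E_K/G\simeq B(G/K)$, we obtain classes
$c_\alpha\in\pi^G_{-2}A_K$ for $\alpha\in K^\perp$.

Let $H=\ker\alpha$. For the circle $G/H$, the spectrum $D(E(G/H)_+)$
represents Borel cohomology, and the inverse $u_\alpha$ of the Thom class
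of $\alpha$ satisfies $a_\alpha=c_\alpha u_\alpha$. The inflation of this
ring spectrum maps to $A_H$, so we have a unit $u_\alpha\in\pi_\star A_H$
satisfying the same relation. This defines compatible ring maps
$$B_K\lra\pi_\star A_K .$$
For $K=1$ the map is an isomorphism.

If the support of $Y$ consists of subgroups of $K$, then
$Y\simeq (E_K)_+\sm Y$ and the unit $Y\to A_K\sm Y$ is an equivalence.
Thus $Y$ is an $A_K$-module, naturally and uniquely. In particular, if
$Y\in\cS_K$ then $\pi_\star Y$ is a $K$-layer, since $Y[a_\alpha^{-1}]=0$
for $\alpha\in K^\perp$. On $\cS_K$, smashing with any $S^W$ is an integer
suspension. It follows that $\cS_K$ is the localizing subcategory generated
by
$$Q_K=\Ei_KD(G/K_+).$$
Note that $\pi_*^GQ_K=\pi_*(\Phi^K\bS)=\Q$, generated by the unit.

\begin{lemma}
\label{lem:cotoral}
If $L\subseteq K$ and $K/L$ is disconnected, then $A_L\sm Y=0$ for
$Y\in\cS_K$. Hence $[Y,Y']_*=0$ for $Y'\in\cS_L$.
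\end{lemma}

\begin{proof}
Choose $\beta\in L^\perp\setminus K^\perp$ with $\beta^n\in K^\perp$. On
$\pi_\star(A_L\sm Y)$, the element $a_\beta=c_\beta u_\beta$ is invertible
and $a_{\beta^n}=nc_\beta u_{\beta^n}$ is locally nilpotent, so the group is
zero. The second statement holds because $Y'$ is an $A_L$-module.
\end{proof}

\subsection{The isotropy filtration}
Let $\cF_s$ be the family of subgroups of codimension at least $s$. Put
$Y_s=(E\cF_s)_+\sm Y$ and $Y^s=Y_s/Y_{s+1}$, so that $Y_0=Y$ and
$Y_{r+1}=0$. The following splitting is known from \cite{tnq1}.

\begin{lemma}
\label{lem:split}
There is a natural equivalence
$Y^s\simeq\bigoplus_{\codim K=s}\EE K\sm Y$.
\end{lemma}

\begin{proof}
It is enough to treat $Y=\bS$. If $\codim K=s$, the support of
$Z=(E_K)_+\sm Y^s$ is the finite set of subgroups of finite index in $K$.
The fibre of $Z\to\Ei_KZ\simeq\EE K$ is a finite extension of objects of
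categories $\cS_L$ with $L$ of finite index greater than 1 in $K$. By Lemma
\ref{lem:cotoral} the map has a unique section. The sum of the composites
$\EE K\to Z\to Y^s$ is an equivalence on all geometric fixed points.
\end{proof}

\begin{defn}
The object $\pi^tY$ of $\At$ has layers $N_K(Y)=\pi_\star(\EE K\sm Y)$,
with $h$ induced by the connecting maps $Y^s\to\Sigma Y^{s+1}$.
\end{defn}

To see that this is an object of $\At$, use the map $(E_K)_+\sm Y\to Y$. It
identifies the layers of the source with the $N_L(Y)$ for $L\subseteq K$,
and the filtration of the source is by $A_K$-modules. So $h$ maps $N_K(Y)$
linearly over $B_K$ into the required sum. The functor $\pi^t$ is
homological, preserves sums and detects equivalences. We abbreviate
$V_K(\pi^tY)$ to $V_K(Y)$; it is given by \eqref{eq:borel}.

\section{Realization over the poset of pairs}
\label{sec:real}

\subsection{Grading by representations}
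Let $\cG$ be the derived $\infty$-category of $\Gamma$-graded complexes of
rational vector spaces, with its usual tensor product.

\begin{lemma}
There is a symmetric monoidal functor $\iota:\cG\to\Sp$ which preserves
colimits and takes $\Q$ in $\Gamma$-degree $W$ to $S^{-W}$.
\end{lemma}

\begin{proof}
By the universal property of Day convolution \cite{HA}, we need a suitable
map of connective spectra $\Gamma\to\pic(\Sp)$. Let $S$ be the integral
sphere spectrum, and let $S\to\pic(\Sp)$ classify $S^{-\alpha}$. On $\pi_1$
it takes $\eta$ to the symmetry of $S^{-\alpha}\sm S^{-\alpha}$, which is
the identity because $U(2)$ is connected. Its restriction to
$\tau_{\geq1}S$ therefore lifts to $\tau_{\geq2}\pic(\Sp)$. The first of
these spectra is torsion and the second is rational, so the restriction is
null and the map factors through $\Z$. Now take the sum over $\alpha$.
\end{proof}

The right adjoint $\rho$ of $\iota$ is lax monoidal and preserves colimits,
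and the homology of $\rho Y$ is $\pi_\star Y$.

\subsection{The diagram of rings}

\begin{prop}
\label{prop:rings}
The maps $B_K\to\pi_\star A_K$ are induced by a map $B\to\rho A$ of
diagrams of commutative algebras in $\cG$.
\end{prop}

\begin{proof}
A point of $E_1/G$ gives an augmentation of the diagram
$K\mapsto C^*(E_K/G)$. The augmentation ideal has homology in degrees at
most $-2$, so its cover $\tau_{\geq-2}$ is the diagram
$K\mapsto\Sigma^{-2}K^\perp\otimes\Q$. Passing to free commutative algebras
gives a map of diagrams $R\to C^*(E_\bullet/G)\to\rho A$.

The diagram $B$ is obtained from $R$ by the following operations, performed
for each $\alpha$.
\begin{enumerate}
\item Adjoin a free generator $a_\alpha$ at the vertex $G$, and hence at
all vertices.\item Adjoin a free generator $u_\alpha$ at the vertex $\ker\alpha$, and
hence at all $K$ with $\alpha\in K^\perp$.
\item Attach a cell at the vertex $\ker\alpha$ killing
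$a_\alpha-c_\alpha u_\alpha$.
\item Invert $u_\alpha$ wherever it is present.
\end{enumerate}
At each vertex the relations in (3) eliminate distinct polynomial
generators, so they form a regular sequence. Since we work rationally, this
is therefore also a presentation in the $\infty$-category of diagrams of
commutative algebras. To extend the map from $R$ we need only the class
$a_\alpha\in\pi_\star A_G$, the unit $u_\alpha\in\pi_\star A_{\ker\alpha}$,
and one homotopy witnessing $a_\alpha=c_\alpha u_\alpha$ in
$A_{\ker\alpha}$. All of these exist.
\end{proof}

We fix such a map. For a dg $B_K$-module $N$ we write $A_K\otimes_{B_K}N$
for the relative smash product of $A_K$ and $\iota N$ over $\iota B_K$.

\begin{lemma}
\label{lem:layer}
If $N$ is a dg $K$-layer, then $A_K\otimes_{B_K}N$ lies in $\cS_K$, and the
natural $B_K$-linear map $N\to\rho(A_K\otimes_{B_K}N)$ is an equivalence.
\end{lemma}

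\begin{proof}
Both sides preserve colimits. The dg $R_K$-modules with torsion homology
form the localizing subcategory generated by $\Q$. It is thus enough to
treat
$$\kappa_K=\Ei_KB_K/(a_{\alpha_1},\ldots,a_{\alpha_k}),$$
where the $\alpha_i$ are a basis of $K^\perp$. The sequence is regular, so
$$A_K\otimes_{B_K}\kappa_K\simeq
\Ei_KA_K\sm\bigwedge_i\cofib(a_{\alpha_i}:S^{-\alpha_i}\to\bS)
\simeq A_K\sm Q_K\simeq Q_K.$$
The map $\kappa_K\to\pi_\star Q_K$ is a map of layers, and in
$\Gamma$-degree 0 it is the map $\Q\to\Q$ preserving the unit.
\end{proof}

We use the symbol $\kappa_K$ also for the object of $\At$ having this
single layer.

\subsection{The realization functor}
Let $\cP$ be the poset of pairs $(K\supseteq L)$ of subgroups, where
$$(K\supseteq L)\leq(K'\supseteq L')\quad\mbox{if}\quad
K\supseteq K'\supseteq L'\supseteq L .$$
For a dg object $X$, the diagram $(K\supseteq L)\mapsto X_{\leq L}$ is a
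strict dg module over the diagram of rings $(K\supseteq L)\mapsto B_K$. By
Proposition \ref{prop:rings} we may extend scalars to $A$.

\begin{defn}
The \emph{realization} of $X$ is
$$F(X)=\colim_{(K\supseteq L)\in\cP}A_K\otimes_{B_K}X_{\leq L}.$$
The vertex $(G\supseteq G)$ provides a natural map
$\eta:\Tot X\to\rho F(X)$.
\end{defn}

The functor $F$ inverts homology isomorphisms, preserves sums and takes
short exact sequences to cofibre sequences, since each
$X\mapsto X_{\leq L}$ does. It therefore induces an exact functor
$F:D(\At)\to\Sp$.

\begin{lemma}
\label{lem:single}
If $X$ has a single layer $N_J$, then the vertex $(J\supseteq J)$ gives an
equivalence $A_J\otimes_{B_J}N_J\simeq F(X)$. Under it, $\eta$ is the map
of Lemma \ref{lem:layer}.
\end{lemma}

\begin{proof}
The diagram vanishes outside the upward closed subposet $\cP_J$ of pairs
with $L\supseteq J$, so we may take the colimit over $\cP_J$. There it is
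pulled back from $K\mapsto A_K\otimes_{B_K}N_J$ along the projection to the
poset of subgroups $K\supseteq J$, ordered by reverse inclusion. This
projection has a left adjoint $K\mapsto(K\supseteq J)$, so it is cofinal,
and its target has terminal object $J$. The statement about $\eta$ follows
from the relations $(G\supseteq G)\geq(G\supseteq J)\leq(J\supseteq J)$.
\end{proof}

\begin{prop}
\label{prop:real}
For every dg object $X$ the map $\eta$ is an equivalence, and it induces a
natural isomorphism $H(X)\cong\pi^tF(X)$ in $\At$.
\end{prop}

\begin{proof}
The quotient $X_s/X_{s+1}$ is the sum of its layers. By Lemmas
\ref{lem:layer} and \ref{lem:single}, $\eta$ is an equivalence for this
quotient, and its realization is the sum of the spectra $F(N_J)\in\cS_J$
with $\codim J=s$. As the filtration is finite, $\eta$ is an equivalence
for $X$.

It also follows that $F(X_s)$ has support in $\cF_s$, whilst $F(X/X_s)$ has
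support in the complement of $\cF_s$. Hence the maps
$$F(X_s)\longleftarrow (E\cF_s)_+\sm F(X_s)\lra F(X)_s$$
are equivalences of filtered spectra. On subquotients $\eta$ gives
isomorphisms of layers $H(N_J)\cong N_J(F(X))$. Since $\eta$ is a filtered
map, these commute with the connecting maps, and the connecting map of the
filtered complex $\Tot X$ is induced by $h$.
\end{proof}

\section{Injective spectra}
\label{sec:inj}

We now show that maps into the realization of a cofree object are detected
by $\pi^t$. Spectra with this property are the basis of the Adams spectral
sequence in \cite{tnq5}. With $F$ available, we can obtain them without
calculating the layers of a cofree object.

\subsection{Koszul spectra}
Fix a subgroup $K$ and a basis $\alpha_1,\ldots,\alpha_k$ of $K^\perp$. For
$n\geq1$ put
$$P_n=D\Big(\big(\textstyle\prod_iS(n\alpha_i)\big)_+\Big)
=\displaystyle\bigwedge_i\cofib(a_{\alpha_i}^n:S^{-n\alpha_i}\to\bS),$$
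so that $P_n=\bS$ if $K=G$. This is a compact spectrum supported on
subgroups of $K$. By Lemma \ref{lem:layer},
$$V_K(P_n)=R_K/(c_{\alpha_1}^n,\ldots,c_{\alpha_k}^n),$$
generated by the class of the unit $\bS\to P_n$.

\begin{lemma}
\label{lem:gen}
Let $W\in\Gamma$. If a morphism $\gamma:\pi^t(S^W\sm P_n)\to X$ is zero on
the $K$-layer, then it is zero on the $L$-layer for every $L\subseteq K$
with $K/L$ connected.
\end{lemma}

\begin{proof}
Since $\Sigma^W$ is an autoequivalence we may take $W=0$. Write $P=P_n$ and
argue by induction on $\dim K/L$. Choose $L\subset J\subseteq K$ with $J/L$
a circle. Then $\gamma$ vanishes on the $J$-layer, so it suffices to show
that the image of $h_J^L$ generates the layer $N_L(P)$.

The spectrum $P$ is inflated from $G/L$. Applying $\Ei_L$ does not change
the layers at subgroups containing $L$, and $L$-fixed points identify them
and the maps between them with those of the $G/L$-spectrum $P$. We may
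therefore suppose that $L=1$ and $J$ is a circle.

Put $Y=A_1\sm(E_J)_+\sm P$. By Lemma \ref{lem:cotoral} its support lies in
$\{1,J\}$, and $N_1(Y)=N_1(P)$. We thus have an exact sequence of
$B_1$-modules
$$N_J(Y)\stackrel{h}{\lra}N_1(P)\lra\pi_\star Y .$$
The module $Y$ is obtained from $A_1$ by taking cofibres and fibres of
multiplications and localizations, all involving only elements of $R_J$ and
units. Hence $\pi_*^GY=R_1\otimes_{R_J}M$ for some $R_J$-module $M$. If
$\beta\notin J^\perp$ then $R_1=R_J[c_\beta]$, so $c_\beta$ is injective on
$\pi_\star Y$. It is locally nilpotent on $N_1(P)$. The second map is
therefore zero and the first is surjective.

It remains to see that $N_J(Y)$ is generated over $B_1$ by the image of
$N_J(P)$. For $Z\in\cS_J$ there is a natural map
$$B_1\otimes_{B_J}\pi_\star Z\lra\pi_\star(A_1\sm Z).$$
On $J$-layers the extension of scalars corresponds to the exact functor
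$\Ei_JR_1\otimes_{R_J}(-)$, so this is a map of homology theories on
$\cS_J$. For the generator $Z=Q_J$, both sides are the quotient of
$\Ei_JB_1$ by the regular sequence coming from a basis of $J^\perp$. The
map is thus always an isomorphism. Take $Z=\EE J\sm P$.
\end{proof}

\subsection{Realizing cofree objects}

\begin{prop}
\label{prop:inj}
If $I$ is cofree, then for every $Y\in\Sp$ the functor $\pi^t$ gives an
isomorphism
$$[Y,F(I)]\stackrel{\cong}{\lra}\Hom(\pi^tY,I).$$
\end{prop}

\begin{proof}
By Brown representability there are a spectrum $\bI$ and a map
$\theta:\pi^t\bI\to I$ such that $g\mapsto\theta\circ\pi^tg$ is an
isomorphism $[Y,\bI]\cong\Hom(\pi^tY,I)$ for all $Y$. The isomorphism
$\pi^tF(I)\cong I$ corresponds to a map $\psi:F(I)\to\bI$. In particular
$\theta$ is surjective. If $\theta$ is also injective then $\pi^t\psi$ is an
isomorphism, so $\psi$ is an equivalence and the result follows.

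Let $y\in V_K(\bI)$ satisfy $\theta y=0$. After suspending, we may regard it
as a map $\bS\to Z=\EE K\sm\bI$. Restriction along the units $\bS\to P_n$
gives an isomorphism
$$\colim_n\,[P_n,Z]=\pi_0^G((E_K)_+\sm Z)\cong\pi_0^GZ,$$
so $y$ extends over some $P_n$. By compactness, the composite
$P_n\to Z\to\Ei_K\bI$ comes from a map
$$g:P=S^{-W}\sm P_n\lra\bI$$
for some representation $W$ with $W^K=0$. The map $V_K(g)$ takes the
generator of the cyclic module $V_K(P)$ to $y$. Consequently
$\gamma=\theta\circ\pi^tg$ is zero on the $K$-layer. By Lemma \ref{lem:gen}
it is zero on the $L$-layer whenever $L\subseteq K$ and $K/L$ is connected.

Any other $L$ in the support of $P$ lies in one of the finitely many proper
subgroups $K'$ of finite index in $K$. For each of these choose
$\beta_{K'}\in(K')^\perp\setminus K^\perp$. If $L\subseteq K'$, then
$c_{\beta_{K'}}$ is a rational linear combination of
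$c_{\alpha_1},\ldots,c_{\alpha_k}$ in $R_L$. The cofibre sequences defining
$P_n$ show that each $c_{\alpha_i}^{2n}$ kills $N_L(P)$, and hence so does
$a_{\beta_{K'}}^{2nk}$.

Put $W'=2nk\sum_{K'}\beta_{K'}\in\Gamma$. The map
$a_{W'}:S^{-W'}\sm P\to P$ is zero on all these remaining layers, and it is
an isomorphism on the $K$-layer. Thus $\theta\circ\pi^t(g\circ a_{W'})=0$,
and the defining property of $\bI$ gives $g\circ a_{W'}=0$. Since $y$ is in
the image of $V_K(g\circ a_{W'})$, we conclude that $y=0$.
\end{proof}

\section{Injective dimension}
\label{sec:dim}

In this section $\Hom$ and $\Ext^s$ are graded by the internal
$\Z$-degree.

\subsection{Maps out of the sphere}
Let $C=\pi^t\bS$. By \eqref{eq:borel}, $V_J(C)$ is a suspension of the
graded dual of $R_J$. In particular $V_G(C)=\Q$, generated by the class $1$
of the unit, and $h(1)=0$.

\begin{defn}
For $X\in\At$, let $\cH^s(X)$ be the $s$th cohomology of the complex
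$$V_G(X)\stackrel{h}{\lra}\bigoplus_{\codim K=1}V_K(X)
\stackrel{h}{\lra}\cdots\stackrel{h}{\lra}\bigoplus_{\codim K=r}V_K(X).$$
\end{defn}

By Proposition \ref{prop:real},
\begin{equation}
\label{eq:sections}
\pi_*^GF(X)\cong\bigoplus_{s=0}^r\cH^s(X).
\end{equation}

\begin{prop}
\label{prop:ext}
There are natural isomorphisms $\Ext^s(C,X)\cong\cH^s(X)$. For $s=0$ the
isomorphism is evaluation at $1$.
\end{prop}

\begin{proof}
Consider the maps
$$\pi_*^GF(X)\stackrel{\pi^t}{\lra}\Hom(C,X)
\stackrel{\mathrm{ev}}{\lra}\cH^0(X).$$
The composite sends a homotopy class to its image in $V_G(F(X))$, so it is
the projection in \eqref{eq:sections}. Hence $\mathrm{ev}$ is surjective.
It is injective by Lemma \ref{lem:gen} with $K=G$, since every quotient of
$G$ is connected.

If $X$ is cofree, the first map is an isomorphism by Proposition
\ref{prop:inj}. The projection is then an isomorphism, so $\cH^s(X)=0$ for
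$s>0$. Thus $\cH^*$ is an effaceable $\delta$-functor extending
$\Hom(C,-)$.
\end{proof}

\subsection{Maps out of the simple objects}
For a subgroup $K$, choose a strictly increasing sequence
$0=W_0\subset W_1\subset\cdots$ which is cofinal among the representations
with $W^K=0$. For $K=1$ there are no such non-zero representations, and we
take $W_m=0$ for all $m$.

\begin{lemma}
\label{lem:simple}
We have $\Ext^s(\kappa_K,X)=0$ for all $X$ and all $s>r+1$.
\end{lemma}

\begin{proof}
Let $\alpha_1,\ldots,\alpha_k$ be a basis of $K^\perp$. Put $C_0=C$, and let
$C_j$ be the kernel of $a_{\alpha_j}:C_{j-1}\to\Sigma^{\alpha_j}C_{j-1}$.
Then $V_J(C_j)$ is zero unless $\alpha_1,\ldots,\alpha_j\in J^\perp$, in
which case it is a suspension of the dual of
$R_J/(c_{\alpha_1},\ldots,c_{\alpha_j})$. On $V_J(C_{j-1})$, the map
$a_{\alpha_j}$ is invertible if $\alpha_j\notin J^\perp$. Otherwise it is,
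up to a unit, the dual of multiplication by a non-zerodivisor. We therefore
have exact sequences
$$0\lra C_j\lra C_{j-1}\lra\Sigma^{\alpha_j}C_{j-1}\lra0 .$$
Starting from Proposition \ref{prop:ext}, induction on $j$ shows that
$\Ext^s(\Sigma^WC_j,X)=0$ for all $W$, all $X$ and $s>r$.

The object $C_k$ has layers only at subgroups of $K$, and $V_K(C_k)$ is
one dimensional. Applying $\Ei_K$ kills the layers at proper subgroups. So
$\colim_m\Sigma^{W_m}C_k$ is a suspension of $\kappa_K$. The exact sequence
$$0\lra\bigoplus_m\Sigma^{W_m}C_k\lra\bigoplus_m\Sigma^{W_m}C_k\lra
\colim_m\Sigma^{W_m}C_k\lra0$$
completes the proof.
\end{proof}

\begin{thm}
\label{thm:dim}
If $G$ is a torus of rank $r\geq1$, then $\At$ has injective dimension
$r+1$.
\end{thm}

\begin{proof}
Every non-zero object contains a suspension of some $\kappa_K$: choose a
non-zero layer of largest codimension, and an element of its socle. Let
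$X'$ be the $(r+1)$st cosyzygy in an injective resolution of an object $X$.
By Lemma \ref{lem:simple}, $\Ext^1(\kappa_K,X')=0$ for all $K$. If $X'$
were a proper subobject of its injective hull, it would have an essential
extension by a suspension of some $\kappa_K$. This is impossible because
all such extensions split. Hence $X$ has injective dimension at most $r+1$.

For the lower bound, let $\mathfrak m$ be the maximal graded ideal of
$R_1$. Let $X$ have a single layer, at the trivial subgroup, with
$$V=V_1(X)=\bigoplus_{i\in\Z,\ n\geq1}\Sigma^iR_1/\mathfrak m^n .$$
Take the sequence $W_m$ for $K=G$, so that $\kappa_G=\colim_m\Sigma^{W_m}C$.
By Proposition \ref{prop:ext}, $\Ext^s(\Sigma^{W_m}C,X)$ is a suspension of
$V$ for $s=r$ and is zero otherwise. The transition maps are multiplication
by the Euler classes $e(W_{m+1}-W_m)\in R_1$. Thus $\Ext^{r+1}(\kappa_G,X)$
is $\lim^1$ of this tower.

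In internal degree 0 the tower consists of countable groups, and the image
of the $m$th term in the zeroth is $(e(W_m)V)_0$. These subgroups strictly
decrease. Indeed, for $i=\dim_{\mathbb R}W_m$ and $n$ large, the element
$e(W_m)\in\Sigma^iR_1/\mathfrak m^n$ is non-zero of degree 0 and is not
divisible by $e(W_{m+1})$. By Gray's theorem \cite{Gray}, a tower of
countable abelian groups has vanishing $\lim^1$ only if it satisfies the
Mittag-Leffler condition. Hence $\Ext^{r+1}(\kappa_G,X)\neq0$.
\end{proof}

\section{Applications to rational $G$-spectra}
\label{sec:app}

\subsection{The equivalence}

\begin{thm}
\label{thm:main}
For a torus $G$ of any rank, realization is an equivalence of stable
$\infty$-categories
$$F:D(\At)\stackrel{\simeq}{\lra}\Sp ,$$
and $\pi^t\circ F$ is naturally isomorphic to homology.
\end{thm}

\begin{proof}
The last statement is Proposition \ref{prop:real}. Consider the objects
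$X'$ for which
$$[X,X']_*\lra[F(X),F(X')]_*$$
is an isomorphism for every $X$. They form a thick subcategory. It contains
the cofree objects by \eqref{eq:alginj} and Propositions \ref{prop:real}
and \ref{prop:inj}, and hence it contains all injectives of $\At$.

We show that it contains every $X'$, by induction on the injective
dimension of $H(X')$, which is finite by Theorem \ref{thm:dim}. If $H(X')$
is injective, then \eqref{eq:alginj} gives an equivalence
$X'\simeq H(X')$. Otherwise embed $H(X')$ in an injective $I$, and realize
the embedding by a map $X'\to I$. The cofibre has homology $I/H(X')$, of
smaller injective dimension. This proves that $F$ is fully faithful.

Since $F$ is exact and preserves sums, its essential image is a localizing
subcategory. It contains $F(\kappa_K)\simeq Q_K$, and hence $\cS_K$, for
each $K$. By Lemma \ref{lem:split} it contains every spectrum.
\end{proof}

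The resolutions in this proof are finite Adams resolutions, so we obtain
the following form of the spectral sequence of \cite{tnq5}.

\begin{cor}
Every object of $\At$ is isomorphic to $\pi^tY$ for some $Y\in\Sp$. The
spectral sequence
$$\Ext^{s,t}_{\At}(\pi^tY,\pi^tY')\Longrightarrow[Y,Y']^G_{t-s}$$
is concentrated in $0\leq s\leq r+1$, and $E_{r+2}=E_\infty$. For $r\geq1$
there are spectra for which row $r+1$ of the $E_2$-term is non-zero. \qed
\end{cor}

\subsection{The $RO(G)$-graded stable stems}
A virtual real representation of a torus is the sum of a trivial one and
one underlying an element of $\Gamma$. The next result therefore covers all
$RO(G)$-degrees. The object $C$ is determined by algebra alone, since it
represents $\cH^0$.

\begin{cor}
We have $F(C)\simeq\bS$, and for each $W\in\Gamma$
$$\pi_*^G(S^W)\otimes\Q\cong\bigoplus_{s=0}^r\cH^s(\Sigma^WC).$$
The complex on the right has $s$th term
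$$\bigoplus_{\codim K=s}\Sigma^{s+\dim_{\mathbb R}W^K}H_*(B(G/K)),$$
and the spectral sequence of the isotropy filtration of $S^W$ collapses at
$E^2$.
\end{cor}

\begin{proof}
By \eqref{eq:sections}, the class $1\in\cH^0(C)$ gives a map
$f:\bS\to F(C)$. The endomorphism $\pi^tf$ of $C$ fixes $1$, so it is the
identity by Proposition \ref{prop:ext}. Thus $f$ is an equivalence. The map
$\eta$ now identifies the isotropy filtration of $\rho\bS$ with the
filtration of $\Tot C$. The differential of $\Tot C$ is $h$, which raises
the filtration by exactly one, and its terms are given by
\eqref{eq:borel}.
\end{proof}

\subsection{The circle}
We finish by writing out the case $r=1$, for comparison with \cite{s1q}.
An object consists of a graded vector space $V_G$, a torsion
$\Q[c]$-module $V_L$ for each finite subgroup $L$, and maps
$$h^L:\Q[c,c^{-1}]\otimes V_G\lra V_L .$$
For each $v\in V_G$, almost all of the elements $h^L(1\otimes v)$ are
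required to vanish. This suffices, because a representation with $W^G=0$
has $W^L=0$ for almost all $L$. The condition $h^2=0$ is empty.

For the sphere, $V_G=\Q$ and $V_L=\Sigma^{-1}\Q[c,c^{-1}]/\Q[c]$, and each
$h^L$ is the quotient map. The stable stems in degree $W$ are the kernel
and cokernel of the map from $\Q$ whose $L$th component sends $1$ to the
class of $c^{\dim_{\mathbb C}W^L}$. When $W=0$ the map is zero, and we
recover the tom Dieck splitting
$$\pi_*^G\bS=\Q\oplus\bigoplus_{L\ \mathrm{finite}}\Sigma H_*(B(G/L)).$$
In this rank the numbers $r+1$ and $2r$ coincide. Lemma \ref{lem:simple}
shows why they differ in higher rank: all the Euler classes at a given
subgroup are inverted by one countable colimit, so $\lim^1$ contributes
only once.

\end{document}
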